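\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\1}{{\bf 1}}
\newcommand{\conc}{{\rm conc}}
\begin{document}
\title{A composition rule for networks and the minimal\\
entanglement for long-distance teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat teleportation with distributed measurements on an arbitrary
network, allowing all local operations and classical communication.
a) The composition rule for chains is extended, at the level of
determinants, to every graph. This bounds the attainable concurrence
by a sum over trails.
b) If no node has more than $\Delta$ links, and the links are qubit
pairs of concurrence at most $c<1/(\Delta-1)$, the transfer decays
exponentially with distance. This settles the question whether
entanglement percolation with pure states needs a minimal amount of
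entanglement.
c) The constant is optimal for every $\Delta\ge3$. It is the exact
threshold for entangling the root of the Bethe lattice with some
remote node. Concurrence percolation needs $1/\sqrt{\Delta-1}$.
d) Bounds for extended terminals, for links of any dimension, and for
mixed links.
\end{abstract}

\section{Introduction}

Quantum teleportation \cite{BBCJPW} turns the correlations of
Einstein, Podolsky and Rosen into a channel. Uhlmann \cite{Uh03}
described this channel for an arbitrary pure ancilla by attaching an
anti-linear map, the s-map, to every bi-partite vector. His
composition rule says that along a chain of ancillas and measurements
the teleportation map is the product of their s-maps,
\begin{equation}\label{chain}
{\bf t}^{ea}={\bf s}^{ed}\,{\bf s}^{dc}\,{\bf s}^{cb}\,{\bf s}^{ba}.
\end{equation}
For qubits one can take determinants in such a product. It follows
that the best average concurrence between the ends of a chain is the
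product of the concurrences of its links \cite{VMC,GS,PCALW}. A long
chain of equal imperfect qubit links is therefore useless.

In a network a node can measure three or more ancillas jointly, and
no factorization like (\ref{chain}) remains. The physics changes too.
Ac\'in, Cirac and Lewenstein \cite{ACL} showed that sufficiently good
imperfect links carry entanglement across a two-dimensional lattice of
any size. Better protocols have lowered the entanglement needed per
link \cite{CC,PCLLA}. The concurrence percolation of Meng, Gao and
Havlin \cite{MGH} works on the Bethe lattice of degree $\Delta$ down
to the concurrence $1/\sqrt{\Delta-1}$. For recent work on such
schemes see \cite{HHZ,KP,SM}.

It was not known whether these improvements must stop somewhere. The
review \cite{Rev} asks whether there is an amount of entanglement per
link below which no protocol entangles remote nodes of a
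two-dimensional network, and lists the question as open for pure
states. To our knowledge it has remained so. The known obstructions
concern chains, or they use a separable component of a mixed link
\cite{Rev,Trinh}. A pure link has no such component. Indeed, local
filters turn all entangled pure links into Bell pairs with non-zero
probability, so an impossibility proof has to weigh the outcomes of an
arbitrary adaptive protocol against each other.

We show that the minimal amount exists on every network of bounded
degree. After fixing the setting, we look at two copies of the
network, on which every protocol obeys a parity law. From it we derive
our main result, the composition rule (\ref{rule}) with its
consequence (\ref{bound}). It forbids long-distance transfer below
the concurrence $1/(\Delta-1)$.

Next we give a protocol on the Bethe lattice which works for every
concurrence above $1/(\Delta-1)$. It improves on \cite{MGH} and shows
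that our constant cannot be raised. The last two sections allow the
sender and the receiver to control whole regions, give a bound
independent of the dimension of the links, and treat mixed links.

\underline{Remarks on notation:} Hilbert spaces have finite dimension.
As in \cite{Uh03}, a star marks the adjoint, and
$\langle\cdot,\cdot\rangle$ is anti-linear on the left. LOCC
abbreviates local operations and classical communication.

\section{Preliminaries}

Let $\psi=\sum s_i\,u_i\otimes v_i$ be a Schmidt decomposition. The
s-map of $\psi$ is $x\mapsto\sum s_i\langle x,u_i\rangle v_i$, and it
depends linearly on $\psi$. Its trace norm
\[
\|\psi\|_1:=\sum s_i
\]
is therefore a norm on bi-partite vectors. We have
$\|\xi\otimes\eta\|_1=\|\xi\|\,\|\eta\|$. If several bi-partite
vectors are tensored, and the first factors are grouped against the
second ones, the Schmidt coefficients multiply. Hence so do the norms
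$\|\cdot\|_1$.

For a two-qubit vector $\chi$, not necessarily normalized, we put
\[
\conc(\chi):=2\,|\chi_{00}\chi_{11}-\chi_{01}\chi_{10}|=2s_1s_2 .
\]
This is twice the modulus of the determinant of the s-map. It equals
$\|\chi\|^2$ times the concurrence \cite{Woo} of the state.
\medskip

A {\em network} is a finite graph. Each link joins two different nodes,
and multiple links are allowed. A link $\ell$ with ends $u,v$ carries
an ancilla, a unit vector
$\varphi_\ell\in\cH_\ell=\cH_{\ell,u}\otimes\cH_{\ell,v}$. The node
$v$ owns $\cH_v=\bigotimes_{\ell\ni v}\cH_{\ell,v}$, and the initial
state is
\[
\varphi=\bigotimes_\ell\varphi_\ell\ \in\
\cH=\bigotimes_\ell\cH_\ell=\bigotimes_v\cH_v .
\]
We measure the strength of a link by
\begin{equation}\label{weight}
c_\ell:=\|\varphi_\ell\|_1^2-1=\sum_{i\ne j}s_is_j .
\end{equation}
For a qubit pair this is the concurrence. In general it is twice the
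negativity.

Fix two different nodes $a$ and $b$. A {\em protocol} is a family of
product operators
\begin{equation}\label{prot}
K_\omega=\bigotimes_vK_{\omega,v},\qquad
\sum_\omega K_\omega^*K_\omega\le\1,
\end{equation}
where $K_{\omega,v}$ maps $\cH_v$ into $\mathbb C^2$ for $v=a,b$ and
into $\mathbb C$ for all other $v$.

Every LOCC procedure ending with one qubit at $a$ and one at $b$ has
this form, whatever the number and the order of its rounds. One lets
each node measure in a basis what it would discard, and takes for
$\omega$ the complete record of outcomes. For continuous outcomes the
sums below become integrals. Our object is
\begin{equation}\label{C}
C(a,b):=\sup\ \sum_\omega\conc(\chi_\omega),\qquad
\chi_\omega=K_\omega\varphi,
\end{equation}
with the supremum over all protocols. On an infinite graph we also
take the supremum over its finite subgraphs.

This number controls the teleportation of a qubit from $a$ to $b$. Let
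$a$ prepare a Bell pair and feed one half into the teleportation
scheme. The result is a protocol (\ref{prot}). In a branch which
teleports faithfully, $\chi_\omega$ is maximally entangled, so that
$\conc(\chi_\omega)=\|\chi_\omega\|^2$. In any branch, the squared
overlap of $\chi_\omega$ with a Bell vector is at most
\[
\tfrac12(s_1+s_2)^2=
\tfrac12\bigl(\|\chi_\omega\|^2+\conc(\chi_\omega)\bigr).
\]
The entanglement fidelity $f$ of the resulting channel is thus at most
$(1+C(a,b))/2$. The average fidelity of a qubit channel equals
$(2f+1)/3$, see \cite{HHH}. Therefore
\begin{equation}\label{tele}
\text{Prob(faithful teleportation)}\le C(a,b),\qquad
\text{average fidelity}\le\frac23+\frac{C(a,b)}3 .
\end{equation}
The fidelity $2/3$ is attainable without any entanglement.

\section{Two copies of the network}

Let $\theta$ be the anti-unitary spin flip, $\theta|0\rangle=|1\rangle$,
$\theta|1\rangle=-|0\rangle$. Then
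$\conc(\chi)=|\langle(\theta\otimes\theta)\chi,\chi\rangle|$, see
\cite{Woo,Uh00}. To each outcome of a protocol we attach the linear
functional on $\cH\otimes\cH$ given by
\begin{equation}\label{q}
q_\omega(\xi\otimes\eta):=
\langle(\theta\otimes\theta)K_\omega\xi,\,K_\omega\eta\rangle .
\end{equation}
Thus $q_\omega(\varphi\otimes\varphi)$ is twice the determinant of the
coefficient matrix of $\chi_\omega$, and its modulus is
$\conc(\chi_\omega)$. For vectors of a doubled space, $\|\cdot\|_1$
will always refer to the splitting into the two copies. Let $F_v$
exchange the two copies of $\cH_v$. We need only two facts about
protocols.

{\em For every $\Xi\in\cH\otimes\cH$,}
\begin{equation}\label{norm}
\sum_\omega|q_\omega(\Xi)|\le\|\Xi\|_1,
\end{equation}
\begin{equation}\label{parity}
q_\omega(F_v\Xi)=
\begin{cases}-q_\omega(\Xi),& v=a,b,\\
+q_\omega(\Xi),&\text{otherwise.}\end{cases}
\end{equation}

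\underline{Proof} of (\ref{norm}) and (\ref{parity}).
By the Schwarz inequality and (\ref{prot}),
\[
\sum_\omega|q_\omega(\xi\otimes\eta)|\le
\sum_\omega\|K_\omega\xi\|\,\|K_\omega\eta\|\le\|\xi\|\,\|\eta\| .
\]
Applying this to each term of a Schmidt decomposition of $\Xi$ gives
(\ref{norm}). For $\xi=\bigotimes\xi_v$ and $\eta=\bigotimes\eta_v$
the right side of (\ref{q}) is
\[
\prod_{v=a,b}\langle\theta K_{\omega,v}\xi_v,K_{\omega,v}\eta_v\rangle
\ \prod_{v\ne a,b}(K_{\omega,v}\xi_v)(K_{\omega,v}\eta_v).
\]
The first two factors are antisymmetric in $\xi_v,\eta_v$, because
$\langle\theta x,y\rangle=x_0y_1-x_1y_0$. The others are symmetric.
Such vectors $\xi\otimes\eta$ span $\cH\otimes\cH$, and (\ref{parity})
follows.
\medskip

Now consider a single link $\ell$ with ends $u,v$, and put
$X_\ell=\varphi_\ell\otimes\varphi_\ell$. Let $F_{\ell,u}$ exchange
the two copies of $\cH_{\ell,u}$. The product $F_{\ell,u}F_{\ell,v}$
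fixes $X_\ell$, so $F_{\ell,u}X_\ell=F_{\ell,v}X_\ell$. Hence
\[
X_\ell=X_\ell^++X_\ell^-,\qquad
X_\ell^\pm:=\tfrac12\,(X_\ell\pm F_{\ell,u}X_\ell),
\]
where the exchange at {\em either} end multiplies $X_\ell^\pm$ by
$\pm1$. In Schmidt bases,
\[
X_\ell^-=\frac12\sum_{i\ne j}s_is_j
\bigl(|ii\rangle\otimes|jj\rangle-|ji\rangle\otimes|ij\rangle\bigr),
\]
and therefore
\begin{equation}\label{linknorm}
\|X_\ell\|_1=1,\qquad\|X_\ell^-\|_1\le c_\ell .
\end{equation}

For a set $U$ of links, let $\partial U$ be the set of nodes which
meet an odd number of links of $U$. We expand
\begin{equation}\label{expand}
\varphi\otimes\varphi=\sum_UX^U,\qquad
X^U:=\bigotimes_{\ell\in U}X_\ell^-\otimes
\bigotimes_{\ell\notin U}X_\ell^+ .
\end{equation}
The operator $F_v=\prod_{\ell\ni v}F_{\ell,v}$ multiplies $X^U$ by
$-1$ if $v\in\partial U$ and by $+1$ otherwise. Comparison with
(\ref{parity}) yields the parity law
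\begin{equation}\label{select}
q_\omega(X^U)=0\quad\text{unless}\quad\partial U=\{a,b\}.
\end{equation}

\underline{Remark:} Symmetric and antisymmetric parts of two copies
are a familiar tool for concurrences \cite{MKB}. Two copies of a
network with Haar random tensors at the nodes are known to lead, on
average, to an Ising model \cite{Hay}. The sets selected by
(\ref{select}) are those of the high-temperature expansion of an Ising
correlation. Here no average is taken, and (\ref{select}) holds for
each outcome of each protocol.

\section{The composition rule for networks}

Estimating (\ref{expand}) term by term would produce a factor
exponential in the size of the network. We shall regroup the terms so
that most links keep their full vector $X_\ell$, whose norm is one.

A {\em trail} is a walk which uses no link twice. It may return to a
node, including its own ends. For a trail $\gamma$ put
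\[
Y^\gamma:=\bigotimes_{\ell\in\gamma}X_\ell^-\otimes
\bigotimes_{\ell\notin\gamma}X_\ell .
\]
The main result is the following.
\medskip

{\em There are numbers $\sigma(\gamma)\in\{-1,0,1\}$, indexed by the
trails from $a$ to $b$ and depending only on the graph, such that for
all ancillas, all protocols and all outcomes}
\begin{equation}\label{rule}
q_\omega(\varphi\otimes\varphi)=
\sum_{\gamma:\,a\to b}\sigma(\gamma)\,q_\omega(Y^\gamma).
\end{equation}
{\em Consequently, on every network,}
\begin{equation}\label{bound}
C(a,b)\ \le\ \sum_{\gamma:\,a\to b}\ \prod_{\ell\in\gamma}c_\ell .
\end{equation}

On a chain of qubit pairs there is one trail, and each $X_\ell^-$ is a
fixed vector multiplied by the determinant of the link. Then
(\ref{rule}) expresses the factorization of the determinant which one
reads off from (\ref{chain}).

\underline{Proof} of (\ref{rule}).
We first construct numbers $\sigma(\gamma)\in\{-1,0,1\}$ with
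\begin{equation}\label{unity}
\sum_{\gamma:\,a\to b,\ \gamma\subset U}\sigma(\gamma)=1
\qquad\text{whenever }\partial U=\{a,b\}.
\end{equation}
Take commuting variables $x_\ell$ subject to $x_\ell^2=0$, and write
$x^U=\prod_{\ell\in U}x_\ell$. These monomials form a basis of the
algebra which the variables generate. For nodes $u\ne v$ put
\[
Z=Z_{uu}=\sum_{\partial U=\emptyset}x^U,\qquad
Z_{uv}=\sum_{\partial U=\{u,v\}}x^U .
\]
Since $Z-1$ is nilpotent, $g_{uv}:=Z_{uv}/Z$ is defined for all
$u,v$. We claim that in every graph and for all nodes $a,b$, equal or
not,
\begin{equation}\label{g}
g_{ab}=\sum_{\gamma:\,a\to b}\sigma(\gamma)\,x^\gamma
\quad\text{with}\quad\sigma(\gamma)\in\{-1,0,1\}.
\end{equation}

We use induction on the number of links. If $a=b$, then $g_{ab}=1$,
and we take only the empty trail. If $a\ne b$ and $a$ has no link,
then $g_{ab}=0$. Otherwise choose a link $\ell$ joining $a$ to a node
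$u$, and let a prime refer to the graph without $\ell$. Sorting the
sets $U$ according to whether they contain $\ell$ gives
\[
Z=Z'+x_\ell Z'_{au},\qquad Z_{ab}=Z'_{ab}+x_\ell Z'_{ub}.
\]
The inverse of $1+x_\ell g'_{au}$ is $1-x_\ell g'_{au}$. Hence
\begin{equation}\label{rec}
g_{ab}=g'_{ab}+x_\ell\,g'_{ub}-g'_{au}\,x_\ell\,g'_{ab}.
\end{equation}
Insert (\ref{g}) for the primed quantities. The three terms then yield
three kinds of trails from $a$ to $b$.

i) The first yields trails avoiding $\ell$.

ii) The second yields trails which begin by crossing $\ell$ from $a$
to $u$.

iii) The third yields walks which run from $a$ to $u$, cross $\ell$
from $u$ to $a$, and continue to $b$. If the two pieces share a link,
the monomial vanishes. Otherwise the walk is a trail.

The three kinds are disjoint, because a trail crosses $\ell$ at most
once. Within each kind the trail determines its pieces, which are
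obtained by cutting it at $\ell$. So no trail is produced twice, and
each has a coefficient in $\{-1,0,1\}$. This proves (\ref{g}).

Now let $a\ne b$ and $\partial U=\{a,b\}$, and compare the
coefficients of $x^U$ in $Z_{ab}=g_{ab}Z$. On the left it is $1$. If a
trail $\gamma$ from $a$ to $b$ lies in $U$, then
$\partial(U\setminus\gamma)=\emptyset$, so $\gamma$ contributes exactly
$\sigma(\gamma)$ on the right. Other trails contribute nothing. This
is (\ref{unity}).

Finally, $Y^\gamma=\sum_{U\supset\gamma}X^U$. By (\ref{select}),
(\ref{unity}) and (\ref{expand}),
\[
\sum_\gamma\sigma(\gamma)\,q_\omega(Y^\gamma)
=\sum_{\partial U=\{a,b\}}q_\omega(X^U)\sum_{\gamma\subset U}\sigma(\gamma)
=\sum_{\partial U=\{a,b\}}q_\omega(X^U)
=q_\omega(\varphi\otimes\varphi).
\]

\underline{Proof} of (\ref{bound}).
Take moduli in (\ref{rule}) and sum over $\omega$. By (\ref{norm}),
\[
\sum_\omega\conc(\chi_\omega)\le
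\sum_\gamma\sum_\omega|q_\omega(Y^\gamma)|\le\sum_\gamma\|Y^\gamma\|_1 .
\]
The norm is multiplicative, so (\ref{linknorm}) gives
$\|Y^\gamma\|_1\le\prod_{\ell\in\gamma}c_\ell$.
\medskip

\underline{Remark:} For three parallel links between $a$ and $b$ one
finds $g_{ab}=x_1+x_2+x_3-2x_1x_2x_3$. Thus (\ref{unity}) really
needs negative signs and trails which revisit nodes. The model for
(\ref{bound}) is Fisher's estimate of Ising correlations by
self-avoiding walks \cite{Fi}. That estimate rests on the positivity of
all terms of the expansion. Our terms $q_\omega(X^U)$ are complex and
do not factorize over the links, which is why an exact identity is
required.

\section{A threshold on every lattice}

Let $d(a,b)$ be the graph distance. Denote by $P_L$ the supremum of the
probability that an LOCC procedure announces a node $b$ with
$d(a,b)\ge L$ and leaves a Bell pair between $a$ and $b$. The node $b$
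may depend on the outcomes. This is the quantum analogue of the
probability that the percolation cluster of $a$ reaches distance $L$.
\medskip

{\em Suppose that no node has more than $\Delta$ links, that
$c_\ell\le c$ for all links, and that $(\Delta-1)c<1$. Then, for
$L\ge1$,}
\begin{equation}\label{decay}
P_L\ \le\sum_{b:\,d(a,b)\ge L}C(a,b)\ \le\
\frac{\Delta c}{1-(\Delta-1)c}\,\bigl((\Delta-1)c\bigr)^{L-1}.
\end{equation}

\underline{Proof} of (\ref{decay}).
The successful branches which announce a given $b$ form a protocol
(\ref{prot}). Their total probability is at most $C(a,b)$, which gives
the first inequality. A trail from $a$ to any of the nodes in question
has $n\ge L$ links, and at most $\Delta(\Delta-1)^{n-1}$ trails with
$n$ links start at $a$. Now use (\ref{bound}) and sum the geometric
series.
\medskip

This answers the question of \cite{Rev}. By (\ref{tele}), the fidelity
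of any teleportation scheme approaches the classical value
exponentially fast, and so does the best attainable one.

A better count of trails gives a better constant. Let $w_n$ be the
number of self-avoiding walks with $n$ steps from a node of the
honeycomb lattice. Duminil-Copin and Smirnov \cite{DS} proved that
$w_n^{1/n}\to\sqrt{2+\sqrt2}$. If a trail on this lattice visits
$v_0,\dots,v_n$, then $v_1,\dots,v_{n-1}$ are distinct, since a node
occurring twice among them would need four links. There are thus at
most $9w_{n-2}$ such trails from a given node, and the sum in
(\ref{decay}) decays exponentially for $c<(2+\sqrt2)^{-1/2}$.

For qubit links it is customary to quote $p=1-\sqrt{1-c^2}$, the best
probability of converting one link into a Bell pair. We have shown
that no protocol works over long distances in the following ranges.
\begin{center}
\begin{tabular}{l|l|l}
lattice & concurrence & conversion probability\\ \hline
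honeycomb & $c<(2+\sqrt2)^{-1/2}\approx0.541$ & $p<1-2^{-1/4}\approx0.159$\\
square & $c<1/3$ & $p<1-\sqrt8/3\approx0.057$\\
triangular, cubic & $c<1/5$ & $p<1-\sqrt{24}/5\approx0.020$
\end{tabular}
\end{center}

\underline{Remark:} These are lower bounds on the thresholds. The
known protocols need considerably more entanglement, for instance
$p>1/2$ for link-by-link conversion on the square lattice \cite{ACL}.
We do not determine the exact thresholds of these lattices.

\section{The Bethe lattice}

Consider the infinite tree in which every node has $\Delta\ge3$ links.
Let each link carry
$\sqrt\lambda\,|00\rangle+\sqrt{1-\lambda}\,|11\rangle$, with
concurrence $c=2\sqrt{\lambda(1-\lambda)}$.
\medskip

{\em On this network}
\begin{equation}\label{bethe}
\lim_{L\to\infty}P_L=0\ \text{ if }\ c<\frac1{\Delta-1},\qquad
\inf_LP_L>0\ \text{ if }\ c>\frac1{\Delta-1}.
\end{equation}

\underline{Proof} of (\ref{bethe}).
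The first assertion follows from (\ref{decay}). For the second we
start with a path of $m$ links and use the Bell measurements studied
in \cite{PCALW}. The state of the path is
\[
\sum_{y\in\{0,1\}^m}\sqrt{Q(y)}\ \bigotimes_i|y_iy_i\rangle,\qquad
Q(y)=\prod_i\lambda^{1-y_i}(1-\lambda)^{y_i}.
\]
Let each inner node measure in the basis
$(|00\rangle\pm|11\rangle)/\sqrt2$,
$(|01\rangle\pm|10\rangle)/\sqrt2$. The outcomes fix $y$ up to its
complement $\bar y$. The pair $\{y,\bar y\}$ occurs with probability
$Q(y)+Q(\bar y)$ and leaves the two ends in a state proportional to
\begin{equation}\label{zz}
\sqrt{Q(y)}\,|y_1y_m\rangle\pm\sqrt{Q(\bar y)}\,|\bar y_1\bar y_m\rangle
\end{equation}
with known sign. Take $m$ even, and call the attempt a success if $y$
has $m/2$ ones. Then (\ref{zz}) is a Bell pair. The probability of
success is
\[
p_m=\binom m{m/2}\Bigl(\frac c2\Bigr)^m\ge\frac{c^m}{m+1}.
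\]
Since $(\Delta-1)c>1$, we can fix an even $m$ with
\begin{equation}\label{super}
Np_m>1,\qquad N:=(\Delta-1)^m .
\end{equation}

Root the tree at $a$ and ignore one link of the root, so that every
node has $\Delta-1$ children. Choose $k$ with $km\ge L$. Call all nodes
of depth $km$ {\em served}, and treat the depths $jm$ in the order
$j=k-1,\dots,0$. A node $v$ of depth $jm$ has $N$ descendants of depth
$(j+1)m$. If none of them is served, neither is $v$. Otherwise $v$
selects a served one, $w$, and the above attempt is made on the path
from $v$ to $w$. If it succeeds, $v$ is served.

A served node of depth less than $km$ obtains a Bell pair with a known
node of depth $km$. For $j=k-1$ that node is $w$. For smaller $j$,
the node $w$ performs a Bell measurement on its halves of the old and
the new pair.

Let $\pi_j$ be the probability that a given node of depth $jm$ is
served. The $N$ descendants of $v$ are served independently, because
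their subtrees are disjoint. The links between $v$ and $w$ have not
been touched when $w$ is selected. Hence
\[
\pi_k=1,\qquad\pi_j=h(\pi_{j+1}),\qquad
h(t)=p_m\bigl(1-(1-t)^N\bigr).
\]
The function $h$ is increasing, $h(0)=0$, and $h'(0)>1$ by
(\ref{super}). So there is a $t_0\in(0,1]$ with $h(t_0)\ge t_0$. By
induction all $\pi_j\ge t_0$. Thus $P_L\ge\pi_0\ge t_0$ for every $L$,
and (\ref{bethe}) is proved.
\medskip

Summing the concurrences of the vectors (\ref{zz}) over the pairs
$\{y,\bar y\}$ gives $\sum_y\sqrt{Q(y)Q(\bar y)}=c^m$. Hence
$C(a,b)=c^{\,d(a,b)}$ on the Bethe lattice, and the second inequality
of (\ref{decay}) is an equality there.

\underline{Remark:} The threshold $1/\sqrt{\Delta-1}$ of \cite{MGH}
belongs to deterministic series and parallel operations, with the whole
boundary acting as one party. The protocol above reaches the square of
that value and needs no joint operation on the boundary. The gain comes
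from producing rare Bell pairs and choosing the route only after one
knows where they are. Note that the optimality in (\ref{bethe})
concerns reaching {\em some} remote node, as is usual on trees. We do
not claim it for two nodes prescribed in advance.

\section{Large terminals and large ancillas}

In \cite{MGH} the two parties control whole regions. Let $A$ and $B$
be disjoint sets of nodes at distance $L$. We define $C(A,B)$ as in
(\ref{C}), but with one joint factor of $K_\omega$ for $A$ and one for
$B$, each mapping into $\mathbb C^2$. Then (\ref{norm}) is unchanged.
In (\ref{parity}) the minus sign belongs to $\prod_{v\in A}F_v$ and to
$\prod_{v\in B}F_v$, and the plus sign to $F_v$ for every other node.
The proofs are the same.

We can remove another restriction at the same time. In high dimension
the weight (\ref{weight}) may be large even for an ancilla close to a
product vector. Let $\lambda_\ell$ be the maximum of $1/2$ and the
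largest squared Schmidt coefficient of $\varphi_\ell$, and put
\[
\kappa_\ell:=2\sqrt{\lambda_\ell(1-\lambda_\ell)} .
\]
For qubit pairs $\kappa_\ell=c_\ell$.
\medskip

{\em Suppose that no node has more than $\Delta\ge3$ links, that
$\kappa_\ell\le\kappa$ for all links, and that
$r:={\rm e}\,(\Delta-1)\kappa<1$, where ${\rm e}$ is Euler's number.
Then, in any dimension,}
\begin{equation}\label{region}
C(A,B)\le\exp\Bigl(\frac{8\,|A|\,r^L}{1-r}\Bigr)-1 .
\end{equation}

\underline{Proof} of (\ref{region}).
Here $\lambda=\lambda_\ell>1/2$. Write
$\varphi_\ell=\sqrt\lambda\,\alpha+\sqrt{1-\lambda}\,\beta$, where
$\alpha$ is the leading product vector of the Schmidt decomposition
and $\beta$ is a unit vector orthogonal to it. (For $\lambda=1$ the
second term is absent.) We now split $X_\ell=D_\ell+R_\ell$ with
\[
D_\ell=(2\lambda-1)\,\alpha\otimes\alpha,
\]
\[
R_\ell=(1-\lambda)(\alpha\otimes\alpha+\beta\otimes\beta)
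+\sqrt{\lambda(1-\lambda)}\,(\alpha\otimes\beta+\beta\otimes\alpha).
\]
The Schmidt coefficients of $R_\ell$ are
$\sqrt{\lambda(1-\lambda)}\pm(1-\lambda)$. Hence
$\|R_\ell\|_1=\kappa_\ell$, while $\|D_\ell\|_1\le1$. Both vectors are
fixed by the exchange at both ends, and $D_\ell$ is also fixed by the
exchange at one end.

Let $T^U$ be the tensor product with $R_\ell$ for $\ell\in U$ and
$D_\ell$ elsewhere, so that $\varphi\otimes\varphi=\sum_UT^U$. Let $W$
consist of $A$ and all nodes joined to $A$ within $U$. A link with
exactly one end in $W$ is not in $U$, so $\prod_{v\in W}F_v$ fixes
$T^U$. If $W$ misses $B$, the same operator changes the sign of
$q_\omega$. Therefore
\begin{equation}\label{cut}
q_\omega(T^U)=0\quad\text{unless $U$ joins $A$ to $B$.}
\end{equation}

Call a connected set of links a {\em crossing} if it touches both $A$
and $B$. If $U$ joins $A$ to $B$, then
$\sum_{\cK}(-1)^{|\cK|+1}=1$, where $\cK$ runs through the non-empty
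families of crossings which are components of $U$. We insert this into
$\sum_Uq_\omega(T^U)$ and exchange the summations.

For a fixed family $\cK$ of node-disjoint crossings, the sum of $T^U$
over all $U$ having these among their components is a tensor product.
It has $R_\ell$ on the links of the crossings, $D_\ell$ on the other
links touching them, and $X_\ell$ elsewhere. Its norm is at most
$\prod_{S\in\cK}\kappa^{|S|}$. By (\ref{norm}),
\begin{equation}\label{polymer}
C(A,B)\le\prod_S\bigl(1+\kappa^{|S|}\bigr)-1
\le\exp\Bigl(\sum_S\kappa^{|S|}\Bigr)-1,
\end{equation}
where $S$ runs through all crossings.

We count these by a standard argument \cite{Ke}. Let $M_n$ be the
number of connected sets of $n$ links touching a given node. Such a
set has at most $n+1$ nodes, so at most $(\Delta-2)n+\Delta$ other
links touch it. Keep each link independently with probability
$t=1/(\Delta-1)$. The possible clusters of the node are mutually
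exclusive, whence
\[
M_n\,t^n(1-t)^{(\Delta-2)n+\Delta}\le1 .
\]
From $(1-t)^{\Delta-2}\ge1/{\rm e}$ and $(1-t)^\Delta\ge1/8$ we get
$M_n\le8\,({\rm e}(\Delta-1))^n$. Every crossing touches $A$ and has
at least $L$ links. Now (\ref{polymer}) gives (\ref{region}).
\medskip

So a positive threshold persists when the parties control opposite
faces of a large cube of a lattice. For degree three the factor
${\rm e}$ can be avoided.
\medskip

{\em If no node outside $A\cup B$ has more than three links, then}
\begin{equation}\label{cubic}
C(A,B)\le\exp\Bigl(\sum_\gamma\prod_{\ell\in\gamma}c_\ell\Bigr)-1,
\end{equation}
{\em where $\gamma$ runs through the self-avoiding paths from $A$ to
$B$ whose inner nodes lie outside $A\cup B$.}

\underline{Proof} of (\ref{cubic}).
We return to (\ref{expand}). If $q_\omega(X^U)\ne0$, each node outside
$A\cup B$ meets zero or two links of $U$, and the degrees in $U$ of the
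nodes of $A$ have an odd sum. Following $U$ from each of its link ends
in $A$ until $A\cup B$ is reached again, we see that the walks
returning to $A$ account for an even number of these ends. So $U$
contains at least one path $\gamma$. As there is no branching outside
$A\cup B$, different paths $\gamma$ in $U$ share no link.
Inclusion and exclusion now gives
\[
q_\omega(\varphi\otimes\varphi)=
\sum_{\cK}(-1)^{|\cK|+1}q_\omega(Y^{\cK}).
\]
Here $\cK$ runs through the non-empty families of link-disjoint paths,
and $Y^{\cK}$ has $X_\ell^-$ on their links and $X_\ell$ elsewhere.
Using (\ref{norm}) and (\ref{linknorm}), we conclude as in
(\ref{polymer}).
\medskip

The honeycomb entry of our table therefore holds for opposite sides of
a large square sample as well. On the Bethe lattice of degree three,
with the root as $A$ and everything at depth at least $L$ as $B$, the
sum in (\ref{cubic}) is $3\cdot2^{L-1}c^L$. Together with
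(\ref{bethe}), this shows that the optimal threshold in the
root-to-boundary setting of \cite{MGH} is exactly $1/2$, where
concurrence percolation needs $1/\sqrt2$. For $\Delta>3$ we only know
that in this setting it lies between $1/({\rm e}(\Delta-1))$ and
$1/(\Delta-1)$.
\medskip

\underline{Addendum:} Trees with ancillas of any dimension.

{\em On a tree, $C(a,b)=\prod\kappa_\ell$, the product being taken
along the path from $a$ to $b$.}

For chains this product already appears in \cite{ACL}. To obtain the
upper bound for all protocols, put $D_\ell=0$ and $R_\ell=X_\ell$ when
$\lambda_\ell=1/2$. By (\ref{cut}) only the sets $U$ containing the
path contribute. Their $T^U$ add up to the product with $R_\ell$ on the
path and $X_\ell$ elsewhere, which has norm $\prod\kappa_\ell$.

Conversely, the squared Schmidt coefficients of $\varphi_\ell$ are
majorized by $(\lambda_\ell,1-\lambda_\ell)$. By Nielsen's theorem
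\cite{Ni}, LOCC converts $\varphi_\ell$ with certainty into the qubit
pair with these coefficients, of concurrence $\kappa_\ell$. Bell
measurements as in (\ref{zz}) then attain the product. It follows that
(\ref{bethe}) holds for equal pure links of any dimension, with their
$\kappa_\ell$ in place of $c$.

\section{Mixed ancillas}

Let the links carry density operators $\varrho_\ell$, and put
$\varrho=\bigotimes\varrho_\ell$. In (\ref{C}) we replace
$\conc(\chi_\omega)$ by the concurrence of
$K_\omega\varrho K_\omega^*$. This is the minimum of
$\sum_j\conc(\chi_j)$ over all representations of that operator as
$\sum_j|\chi_j\rangle\langle\chi_j|$. Likewise we put
\begin{equation}\label{roof}
c_\ell:=\min\sum_jp_{\ell j}\bigl(\|\varphi_{\ell j}\|_1^2-1\bigr),\qquad
\varrho_\ell=\sum_jp_{\ell j}\,
|\varphi_{\ell j}\rangle\langle\varphi_{\ell j}|,
\end{equation}
the minimum being taken over all convex decompositions into pure
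states. For two qubits this is Wootters' concurrence \cite{Woo}.
\medskip

{\em With these definitions, (\ref{bound}) and (\ref{decay}) hold for
arbitrary mixed links.}

\underline{Proof.}
Choose a minimizing decomposition for each link. Then $\varrho$ is the
average of pure networks in which the vector on each link is drawn
independently. For a fixed protocol, the sum of the output concurrences
is at most the average of the corresponding sums for these pure
networks. Apply (\ref{bound}) to each of them. A trail contains no
link twice, so the average of each product is the product of the
averages (\ref{roof}). This proves (\ref{bound}), and (\ref{decay})
follows as before.
\medskip

The obstruction described in \cite{Rev} requires each link to contain a
separable state with sufficiently large weight. The present one depends
only on the entanglement of the links. For qubit pairs of any rank,
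concurrences at most $c<1/(\Delta-1)$ exclude long-distance
teleportation.

\end{document}
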